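\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{times}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\minrank}{minrk}

\begin{document}

\title{{\bf A Short Proof of the Separation between\\ Minrank and the Lov\'asz Theta Function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haviv proved that over every field of prime order there are $n$-vertex graphs with bounded Lov\'asz $\vartheta$-function and minrank at least $n^\delta$ for some $\delta>0$.
We give a short proof from first principles, in which the minrank is bounded by adding up submatrices of a representing matrix to get a diagonal matrix.
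The proof also makes the constants independent of the field: in every positive characteristic we obtain explicit graphs with $\vartheta$-function at most $16$ and minrank at least $n^{0.155}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The {\em Shannon capacity} of a graph is the exponential growth rate of the independence numbers of its strong powers~\cite{Shannon56}. No algorithm for computing it is known, and it is usually bounded from above by one of two parameters. The first is the $\vartheta$-function of Lov\'asz~\cite{Lovasz79}, which is the value of a semi-definite program. The second is the minrank of Haemers~\cite{Haemers79}, which depends on a choice of a field and also characterizes the optimal length of linear index codes~\cite{BBJK11}. Both are defined in Section~\ref{sec:preliminaries}.

Computing the minrank over a finite field is $\mathsf{NP}$-hard~\cite{Peeters96}, and Chlamt\'a\v{c} and Haviv~\cite{ChlamtacH14} used the $\vartheta$-function to approximate it. One may hope, for such algorithms, that an $n$-vertex graph with bounded $\vartheta$-function always has minrank $n^{o(1)}$. Haviv~\cite{Haviv18} showed that this fails over each of the fields $\Fset_p$.

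\begin{theorem}[{\cite[Theorem~1.1]{Haviv18}}]\label{thm:Haviv}
Let $p$ be a prime. There are constants $c(p)$ and $\delta(p)>0$, and $n$-vertex graphs $G$ with $n$ arbitrarily large, for which $\vartheta(G) \leq c(p)$ and $\minrank_{\Fset_p}(G) \geq n^{\delta(p)}$.
\end{theorem}
\noindent
The proof in~\cite{Haviv18} gives $c(2)=16$ and $\delta(2)=0.1499$. As $p$ grows, its $c(p)$ tends to infinity and its $\delta(p)$ tends to zero.

The purpose of this note is to give a simpler proof. It yields the following stronger statement.

\begin{theorem}\label{thm:main}
For every prime $p$ and every power $q = p^\ell$ with $\ell \geq 1$, there is an explicit graph $G$ on $n \leq 2^{15q/4}$ vertices such that, for every field $\Fset$ of characteristic $p$,
\[ \vartheta(G) \leq 16 \qquad \mbox{and} \qquad \minrank_\Fset(G) \geq (3/2)^q \geq n^{0.155}. \]
\end{theorem}
\noindent
The minrank never exceeds $n$, so here $q = \Theta(\log n)$. Fixing $p$ and letting $\ell$ grow gives Theorem~\ref{thm:Haviv} with $c(p)=16$ and $\delta(p)=0.155$ for all $p$. Fixing $\ell=1$ and letting $p$ grow gives the second separation of~\cite{Haviv18} (Theorem~1.2 there), in which $p = \Theta(\log n)$.

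The third separation of~\cite{Haviv18} replaces $\vartheta(G)$ by the vector chromatic number $\chi_v(\overline{G})$. It was proved there for primes $p \geq \Omega(\log n)$, and for all finite fields by Golovnev and Haviv~\cite{GolovnevH22}. It is not needed for Theorem~\ref{thm:main}, but the same idea proves it in a few lines.

\begin{theorem}[\cite{Haviv18,GolovnevH22}]\label{thm:chi_v}
There are $n$-vertex graphs $G$, with $n$ arbitrarily large, for which $\chi_v(\overline{G}) \leq 3$ and $\minrank_\Fset(G) \geq n^{0.0455}$ over every field $\Fset$.
\end{theorem}

\subsection{Techniques and Related Work}

Our vertices are sets of size $2q-1$. Given a matrix that represents the graph, we take, for each set $C$ of size $q-1$, the principal submatrix on the vertices that contain $C$. Modulo $p$, each vertex lies in one of these submatrices and each edge lies in none. Their sum is therefore an invertible diagonal matrix. There are far fewer summands than vertices, so one of them has large rank.

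The proof of Theorem~\ref{thm:Haviv} in~\cite{Haviv18} constructs a matrix of low rank for the complement graph. It expands an integer-valued polynomial in the basis of binomial coefficients, forms the corresponding combination of products of inclusion matrices, and bounds its real rank by comparing the column spaces of these matrices. It then transfers the bound to $\Fset_p$ and applies the inequality $\minrank_\Fset(G) \cdot \minrank_\Fset(\overline{G}) \geq n$. With our set sizes a single binomial coefficient does the work of that polynomial. Hence we need no expansion, no rank bound for inclusion matrices or spaces of polynomials, and no change of field. We also bound $\vartheta$ directly from its definition, avoid entropy estimates in Theorem~\ref{thm:main}, and treat all primes at once.

The ingredients have earlier sources. The graphs, and the use of binomial coefficients modulo $p$ to detect intersection sizes modulo $q$, go back to Frankl and Wilson~\cite{FranklW81}; see~\cite{AKKR26} for a recent treatment through powers of $1+z$. For $q=p$, these are the graphs that Haviv analyzes with multivariate polynomials in his second separation. Lubetzky and Stav~\cite{LS09} used inclusion matrices and such congruences to bound the minrank. Our sum is the entrywise product of the given matrix with the matrix $\big(\binom{|A \cap B|}{q-1}\big)_{A,B}$, so it can be seen as a direct form of the product argument behind the above inequality (see~\cite{Peeters96}). The vectors used for $\vartheta$ are sign vectors, in the spirit of Karger, Motwani, and Sudan~\cite{KargerMS98}, with the standard extra coordinate. Our contribution is to observe that one family of graphs serves all primes and that its analysis reduces to one identity.

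Among later works, the bound on $\chi_v$ in~\cite{GolovnevH22} does not bound $\vartheta$, and the large gaps obtained by Linz~\cite{Linz24} concern graphs whose $\vartheta$-function is unbounded. Neither implies Theorem~\ref{thm:Haviv}.

\paragraph{Outline.}
Section~\ref{sec:preliminaries} introduces the graphs and bounds their $\vartheta$-function. Section~\ref{sec:sums} bounds their minrank. Section~\ref{sec:separation} chooses the parameters for Theorem~\ref{thm:main} and then proves Theorem~\ref{thm:chi_v}.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are simple and undirected, and $[d] = \{1,\ldots,d\}$. For $A \subseteq [d]$, let $u_A \in \{\pm 1\}^d$ be the vector that equals $1$ exactly on $A$. Thus $\langle u_A,u_B \rangle = d - 2|A \bigtriangleup B|$.

\subsection{Minrank and the Theta Function}

\begin{definition}
Let $G=(V,E)$ be a graph and let $\Fset$ be a field.
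\begin{enumerate}
\item A matrix $M \in \Fset^{V \times V}$ {\em represents} $G$ if its diagonal entries are nonzero and $M_{v,w}=0$ for all distinct non-adjacent $v,w$. The least rank of such a matrix is $\minrank_\Fset(G)$.
\item Consider real unit vectors $y$ and $(x_v)_{v \in V}$ with $\langle x_v,x_w \rangle = 0$ for all distinct non-adjacent $v,w$. The least possible value of $\max_{v} \langle x_v,y \rangle^{-2}$ is $\vartheta(G)$.
\end{enumerate}
\end{definition}

\subsection{Generalized Kneser Graphs}

We work with the following complements of generalized Kneser graphs.

\begin{definition}
For integers $q \geq 2$ and $2q-1 \leq d < 4q$, the vertices of $G(d,q)$ are the subsets of $[d]$ of size $2q-1$. Distinct vertices $A,B$ are adjacent unless $|A \cap B| = q-1$.
\end{definition}

\begin{lemma}\label{lemma:theta}
$\vartheta(G(d,q)) \leq \frac{4q}{4q-d}$.
\end{lemma}

\begin{proof}
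In $\R^{d+1}$, put $y = (0,\ldots,0,1)$ and $x_A = \frac{1}{\sqrt{4q}} \big(u_A, \sqrt{4q-d}\,\big)$. Then
\[ \langle x_A,x_B \rangle = 1 - \frac{|A \bigtriangleup B|}{2q}. \]
This equals $1$ if $A=B$, and equals $0$ if $|A \cap B| = q-1$. Finally, $\langle x_A,y \rangle^2 = \frac{4q-d}{4q}$.
\end{proof}

\subsection{Binomial Coefficient Fact}

The only arithmetic we use is a special case of Lucas' theorem.

\begin{fact}\label{fact:binom}
Let $q \geq 2$ be a power of a prime $p$, and let $0 \leq k \leq 2q-1$. Modulo $p$, the number $\binom{k}{q-1}$ is $1$ if $k \in \{q-1,2q-1\}$ and $0$ otherwise.
\end{fact}

\begin{proof}
This is clear for $k<q$. For $k \geq q$, compare the coefficients of $z^{q-1}$ in the identity $(1+z)^k = (1+z^q)(1+z)^{k-q}$ of $\Fset_p[z]$ to get $\binom{k}{q-1} \equiv \binom{k-q}{q-1} \pmod p$, where $k-q<q$.
\end{proof}

\section{Lower Bounds on Minrank via Sums of Submatrices}\label{sec:sums}

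\begin{proposition}\label{prop:minrank}
If $q$ is a power of a prime $p$ and $\Fset$ has characteristic $p$, then
\[ \minrank_\Fset(G(d,q)) \geq \binom{d}{2q-1} \Big/ \binom{d}{q-1}. \]
\end{proposition}

\begin{proof}
Let $M$ represent $G(d,q)$ over $\Fset$. For each $C \subseteq [d]$ of size $q-1$, obtain $M_C$ from $M$ by setting to zero all rows and columns indexed by sets that do not contain $C$. Then $\rank(M_C) \leq \rank(M)$, and the sum $D = \sum_C M_C$ has entries
\[ D_{A,B} = \binom{|A \cap B|}{q-1} \cdot M_{A,B}. \]
By Fact~\ref{fact:binom}, $D_{A,A} = M_{A,A} \neq 0$. For $A \neq B$ we have $D_{A,B}=0$: the second factor vanishes if $|A \cap B| = q-1$, and the first factor vanishes otherwise, again by Fact~\ref{fact:binom}. So $D$ is an invertible diagonal matrix, and
\[ \binom{d}{2q-1} = \rank(D) \leq \sum_C \rank(M_C) \leq \binom{d}{q-1} \cdot \rank(M). \qedhere \]
\end{proof}

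\section{Separations between Minrank and Other Graph Parameters}\label{sec:separation}

\subsection{The Theta Function}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d = \lfloor 15q/4 \rfloor$ and $G = G(d,q)$. Then $n \leq 2^d \leq 2^{15q/4}$, and $\vartheta(G) \leq 16$ by Lemma~\ref{lemma:theta}. Put $a = d-3q+2$, so that $a \geq 3q/4$. By Proposition~\ref{prop:minrank},
\[ \minrank_\Fset(G) \geq \frac{(d-2q+2)(d-2q+3) \cdots (d-q+1)}{q(q+1) \cdots (2q-1)} = \prod_{i=q}^{2q-1} \Big(1+\frac{a}{i}\Big) \geq \Big(1+\frac{a}{3q/2}\Big)^q \geq \Big(\frac{3}{2}\Big)^q. \]
The second inequality holds because $\log(1+a/x)$ is convex and decreasing for $x>0$, and the indices $i$ have average less than $3q/2$. Since $\frac{4}{15}\log_2 \frac{3}{2} > 0.155$, we have $(3/2)^q \geq n^{0.155}$.
\end{proof}

A larger bound on $\vartheta$ buys a larger exponent. Let $H$ be the binary entropy function, fix $0<\eps<1$, and take $d = \lfloor (4-\eps)q \rfloor$ with $q \to \infty$. Lemma~\ref{lemma:theta} gives $\vartheta(G) \leq 4/\eps$. Proposition~\ref{prop:minrank} and Stirling's formula give minrank at least $n^{\delta-o(1)}$ for $\delta = 1 - H(\frac{1}{4-\eps})/H(\frac{2}{4-\eps})$, which tends to $1-H(1/4) > 0.1887$ as $\eps \to 0$. Hence the exponents that~\cite[Theorem~5.1]{Haviv18} attains for growing primes are attained for each fixed prime as well.

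\subsection{The Vector Chromatic Number}

Recall from~\cite{KargerMS98} that $\chi_v(\overline{G}) \leq 3$ means that the vertices can be assigned unit vectors so that distinct vertices that are non-adjacent in $G$ have inner product at most $-1/2$. We use the graphs of~\cite{Haviv18}, with inclusion--exclusion in the role of Fact~\ref{fact:binom}.

\begin{proof}[Proof of Theorem~\ref{thm:chi_v}]
For a large integer $t$, let $G$ be the graph on the $n = \binom{8t}{4t}$ subsets of $[8t]$ of size $4t$ in which distinct $A,B$ are adjacent when $|A \setminus B| < 3t$. The unit vectors $u_A/\sqrt{8t}$ have inner products $1 - |A \setminus B|/(2t)$, so $\chi_v(\overline{G}) \leq 3$.

Let $M$ represent $G$ over any field. For $C \subseteq [8t]$, obtain $M_C$ from $M$ by keeping the rows $A$ that contain $C$ and the columns $B$ that are disjoint from $C$, and setting all other entries to zero. The matrix $D = \sum_{|C|<3t} (-1)^{|C|} M_C$ has entries
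\[ D_{A,B} = M_{A,B} \cdot \sum_{C \subseteq A \setminus B,\ |C|<3t} (-1)^{|C|}. \]
Thus $D_{A,A} = M_{A,A} \neq 0$. If $A,B$ are adjacent, the sum runs over all subsets of a nonempty set and vanishes. If they are distinct and non-adjacent, then $M_{A,B}=0$. As before, $D$ is invertible, so
\[ n \leq \rank(M) \cdot \sum_{i<3t} \binom{8t}{i} \leq \rank(M) \cdot 2^{8t \cdot H(3/8)}. \]
The theorem follows, since $n = 2^{(1-o(1))8t}$ and $1-H(3/8) > 0.0455$.
\end{proof}

\end{document}
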